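\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Supercongruences of every odd order]{Supercongruences of every odd order for truncated well-poised hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wang and Pan proved that
$$
\sum_{k=0}^{p-1}\frac{(1-\frac1n)_k^n}{k!^n}\equiv-\Gamma_p\Big(\frac1n\Big)^n\pmod{p^3}
$$
for $n\ge3$ and primes $p\equiv1\pmod n$. We show that this is the case $J=1$ of a sequence of congruences modulo $p^{2J+1}$, in which $J$ consecutive blocks of the series are combined with rational coefficients independent of $p$. These congruences extend to well-poised series with unequal parameters, and have counterparts for every reduced residue class modulo $n$. We lift all of them to $q$-congruences modulo $\Phi_N(q)^{2J+1}$, where $N$ need not be prime. In particular we obtain a $q$-analogue of the Wang--Pan congruence modulo $\Phi_N(q)^3$. For a class of series containing that of Wang and Pan, we prove that the exponent $2J+1$ of the $q$-congruence is optimal for every $J$ and $N$.
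\end{abstract}
\maketitle

\section{Introduction}

Write $(x)_k=\prod_{j=0}^{k-1}(x+j)$ and $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, and let
$$
{}_nF_{n-1}\bigg[\begin{matrix}x_1&x_2&\ldots&x_n\\&y_2&\ldots&y_n\end{matrix}\bigg|\,1\bigg]_K=\sum_{k=0}^K\frac{(x_1)_k\cdots(x_n)_k}{k!\,(y_2)_k\cdots(y_n)_k}.
$$
For an odd prime $p$, Morita's function $\Gamma_p$ is the continuous function on $\Z_p$ whose value at a positive integer $s$ is $(-1)^s\prod_{0<j<s,\,p\nmid j}j$. We write $\Phi_N(q)$ for the $N$th cyclotomic polynomial and $B_j(x)$ for the $j$th Bernoulli polynomial.

Deines, Fuselier, Long, Swisher and Tu \cite{DFLST} conjectured that
\begin{equation}\label{WP}
{}_nF_{n-1}\bigg[\begin{matrix}1-\frac1n&1-\frac1n&\ldots&1-\frac1n\\&1&\ldots&1\end{matrix}\bigg|\,1\bigg]_{p-1}\equiv-\Gamma_p\Big(\frac1n\Big)^n\pmod{p^3}
\end{equation}
for $n\ge3$ and $p\equiv1\pmod n$, and proved it modulo $p^2$. Wang and Pan \cite{WP} settled the conjecture by means of the Karlsson--Minton formula. Afterwards Guo \cite{Guo} found a $q$-analogue of the congruence modulo $p^2$. Variants modulo $p^2$ or $\Phi_N(q)^2$ for other residue classes appear in \cite{Guo,HW,LTW}. As for cubes, Wang and Xia \cite{WX} showed that certain related sums vanish modulo $p^3$, Pan, Tauraso and Wang \cite{PTW} evaluated well-poised ${}_3F_2$ series modulo $p^3$, and Guo and Schlosser \cite{GS1,GS2} treated several very-well-poised families modulo $\Phi_N(q)^3$. We know of no earlier $q$-analogue of \eqref{WP} modulo $\Phi_N(q)^3$ for general $n$.

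Here we extend \eqref{WP} to all odd exponents, to unequal parameters and to $q$-series at the same time. Fix $n\ge3$ and $N\ge2$. Let $\Z_{(N)}$ be the ring of rationals with denominator prime to $N$. For $x\in\Z_{(N)}$, let $\langle x\rangle_N\in\{0,\dots,N-1\}$ be its residue, and let $x^*=(x+\langle-x\rangle_N)/N$ be Dwork's dash operation. Take $\alpha=\alpha_1,\alpha_2,\dots,\alpha_n\in\Z_{(N)}\setminus\Z$ such that no $\beta_i:=1+\alpha-\alpha_i$ lies in $\{0,-1,-2,\dots\}$. Thus $\beta_1=1$. Put
$$
a_i=\langle-\alpha_i\rangle_N,\qquad b_i=\langle-\beta_i\rangle_N,\qquad a=a_1,\qquad r=\sum_{i=1}^n(\beta_i-\alpha_i).
$$
We call the parameters \emph{$N$-admissible} if $r$ is an integer, $r$ and $N$ are not both even, and
\begin{equation}\label{adm}
a\le a_i<b_i\quad(1\le i\le n),\qquad\sum_{i=1}^n(b_i-a_i)=N-r.
\end{equation}
The two main examples are these.
\begin{itemize}
\item[(A)] $\alpha_1=\dots=\alpha_n=1-r/n$, where $(r,n)=1$, $N\equiv r\pmod n$ and $N>|r|$. Here $\alpha_i^*=1-1/n$ and $\beta_i^*=1$.
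\item[(B)] Any rationals with $0<\alpha\le\alpha_i<\beta_i$ and $r=1$, where $N\equiv1$ modulo their common denominator. Here $\alpha_i^*=\alpha_i$ and $\beta_i^*=\beta_i$.
\end{itemize}
Fix also an integer $d\ge0$ such that $g:=(d+1-r)/2$ is an integer less than $N$. With $s_i=\alpha_i-\alpha/2$, define rational numbers $u_k$ and $\mu_j$ by
$$
u_k=\Big(k+\frac\alpha2\Big)^d\prod_{i=1}^n\frac{(\alpha_i)_k}{(\beta_i)_k},\qquad
\sum_{j\ge0}\mu_jx^j=\exp\bigg(-\sum_{j\ge1}\sum_{i=1}^n\frac{B_{2j+1}(s_i)}{j(2j+1)}x^j\bigg),
$$
and let both vanish for negative indices. We cut the series into the blocks
$$
U_l=\psum_{|2j-a|\le N}u_{Nl+j}\qquad(l\ge0),
$$
where the prime means that terms with $|2j-a|=N$ have weight $1/2$.

Since $a_i+b_i\equiv a-1\pmod N$, condition \eqref{adm} gives
\begin{equation}\label{star}
a_i+b_i=N+a-1,\qquad\alpha_i^*+\beta_i^*=1+\alpha^*,\qquad\sum_{i=1}^n(\beta_i^*-\alpha_i^*)=1.
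\end{equation}
A star on any other symbol means that it is formed from the parameters $\alpha_i^*,\beta_i^*$, with $r=1$ and $d=g=0$. Put $z_l=l+\alpha^*/2$. The squares $z_0^2,z_1^2,\dots$ are distinct, because $\alpha^*\notin\Z$. So for each $J\ge1$ there are unique rationals $\lambda_0,\dots,\lambda_{J-1}$ with
\begin{equation}\label{lam}
\sum_{l=0}^{J-1}\lambda_lz_l^{2j}=\mu_j^*\qquad(0\le j<J).
\end{equation}

\begin{theorem}\label{T1}
Let $J\ge1$, let $p>2J+1$ be prime, and let the parameters be $p$-admissible. Assume that $(\alpha^*)_{2J-2}\prod_i(\alpha_i^*)_{J-1}(\beta_i^*)_{J-1}$ is a $p$-adic unit, which is automatic for $J=1$. Then
\begin{equation}\label{padic}
\sum_{l=0}^{J-1}\frac{\lambda_l}{u_l^*}\,U_l\equiv-\mu_g\prod_{i=1}^n\frac{\Gamma_p(1-\alpha_i)}{\Gamma_p(1-\beta_i)}\pmod{p^{2J+1}}.
\end{equation}
If $2J+1\le n$ and $\max a_i\le K\le\min b_i$, then $U_l$ may be replaced by the sum of the $u_k$ with $(l-1)p+K<k\le lp+K$. In particular, for $J=1$ the left side may be replaced by $\sum_{k=0}^Ku_k$.
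\end{theorem}

For the series in \eqref{WP}, that is, for $u_k=(1-\frac1n)_k^n/k!^n$, the theorem says that
$$
\sum_{l=0}^{J-1}\frac{\lambda_l}{u_l}\,U_l\equiv-\Gamma_p\Big(\frac1n\Big)^n\pmod{p^{2J+1}}
$$
for every prime $p\equiv1\pmod n$ with $p>3J$. The coefficients depend only on $n$ and $J$, and $J=1$ is \eqref{WP}. The case $J=1$ also gives many other evaluations. For instance, (A) with $r=-1$ yields
$$
\sum_{k=0}^{p-1}\frac{(1+\frac1n)_k^n}{k!^n}\equiv-\frac{n^2-1}{24n^2}\,\Gamma_p\Big(-\frac1n\Big)^n\pmod{p^3}
$$
for $p\equiv-1\pmod n$, $p\ge5$, and (B) yields, for $p\equiv1\pmod6$,
$$
{}_4F_3\bigg[\begin{matrix}\frac12&\frac23&\frac23&\frac23\\[2pt]&\frac56&\frac56&\frac56\end{matrix}\bigg|\,1\bigg]_{2(p-1)/3}\equiv-\frac{\Gamma_p(\frac12)\Gamma_p(\frac13)^3}{\Gamma_p(\frac16)^3}\pmod{p^3}.
$$

We turn to the $q$-analogue. Let $\zeta=e^{2\pi\ii/N}$ and $\K=\Q(\zeta)$. With $h$ a formal variable, put
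$$
q=\zeta e^h,\qquad Q=q^{N^2},\qquad\zeta^s=\zeta^{\langle s\rangle_N},\qquad q^s=\zeta^se^{sh}\quad(s\in\Z_{(N)}).
$$
A congruence modulo $\Phi_N(q)^k$ means a congruence modulo $h^k$ in $\K[[h]]$. For rational functions of $q^{1/D}$ over $\Q$, with $(D,N)=1$, this is the usual notion once $q$ is replaced by $q^D$. The numbers $\alpha/2$, $\alpha^*/2$ and $a/2$ lie in $\Z_{(N)}$. Indeed, for even $N$ both $r=n(1+\alpha)-2\sum\alpha_i$ and $1=n(1+\alpha^*)-2\sum\alpha_i^*$ are odd, and $a=N\alpha^*-\alpha$.

Let $w(y)=y^{-g}(1+y)(1-y)^d$, and set
$$
t_k(q)=w(q^{k+\alpha/2})\prod_{i=1}^n\frac{(q^{\alpha_i};q)_k}{(q^{\beta_i};q)_k},\qquad S_l(q)=\psum_{|2j-a|\le N}t_{Nl+j}(q),
$$
where $t_k=0$ for $k<0$. Put $W(y)=w(y)T(y)$, where
\begin{equation}\label{T}
T(y)=\prod_{i=1}^n\frac{(q^{1-s_i}y;q)_\infty}{(q^{s_i}y;q)_\infty}=\prod_{i=1}^n\sum_{k\ge0}\frac{(q^{1-2s_i};q)_k}{(q;q)_k}(q^{s_i}y)^k.
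\end{equation}
Let $M_j(q)$ be the constant term of the Laurent series $(y+y^{-1}-2)^jW(y)$. In particular $M_0=1$ if $g=0$, and $M_0=0$ if $g<0$. Define $\Lambda_0(q),\dots,\Lambda_{J-1}(q)$ by
\begin{equation}\label{Lam}
\sum_{l=0}^{J-1}\Lambda_l(q)(q^{z_l}+q^{-z_l}-2)^j=M_j^*(q)\qquad(0\le j<J).
\end{equation}
Finally, for $0\le j<N$ put
$$
\Pi(1+j+Nl)=\frac{(q;q)_{Nl+j}}{(Q;Q)_l}.
$$
By Lemma \ref{Lpi} below, each coefficient of this power series in $h$ is a polynomial in $l$. So the formula defines $\Pi(s)$ for all $s\in\Z_{(N)}$.

\begin{theorem}\label{T2}
Let the parameters be $N$-admissible, and put
$\gamma(q)=NM_0(q)\prod_{i=1}^n\Pi(\beta_i)/\Pi(\alpha_i)$. Then for all $l\ge0$ and $J\ge1$,
\begin{align}
S_l(q)&\equiv\gamma(q)\,t_l^*(Q)\pmod{\Phi_N(q)^3},\label{q3}\\
\sum_{l=0}^{J-1}\frac{\Lambda_l(Q)}{t_l^*(Q)}\,S_l(q)&\equiv\gamma(q)\pmod{\Phi_N(q)^{2J+1}}.\label{qJ}
\end{align}
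In particular, let $N=nm+1$ with $m\ge1$, and let
$$
F_L(q)=\sum_{k=0}^{L-1}\big(1+q^{k+\frac{n-1}{2n}}\big)\frac{(q^{1-1/n};q)_k^n}{(q;q)_k^n}.
$$
Then for every $L\ge1$, modulo $\Phi_N(q)^3$,
\begin{equation}\label{qWP}
F_{LN}(q)\equiv\frac{N(q;q)_N\,F_L(q^{N^2})}{(1-q^{N^2})(q^{1-N/n};q)_m^n}\bigg(1+\frac{(n+1)(N^2-1)}{48n}(1-q^N)^2\bigg).
\end{equation}
\end{theorem}

The case $L=1$ of \eqref{qWP} is a $q$-analogue of \eqref{WP} at its full strength. Our last theorem applies to all of (B), and hence to the series in \eqref{WP}.

\begin{theorem}\label{T3}
In Theorem \ref{T2}, suppose that $r=1$, $d=0$ and $\beta_i^*>\alpha_i^*$ for all $i$. Then for every $J\ge1$ the congruence \eqref{qJ} fails modulo $\Phi_N(q)^{2J+2}$, even if $\gamma(q)$ is multiplied by an arbitrary element of $\Q[q^N]$. Moreover, no replacement of $\gamma(q)$ makes \eqref{q3} true modulo $\Phi_N(q)^4$ for both $l=0$ and $l=1$.
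\end{theorem}

Theorem \ref{T3} concerns the $q$-congruences only. We do not prove that \eqref{padic} fails modulo $p^{2J+2}$ for infinitely many $p$.

Several ingredients have precedents. Reflection of the summation index is used in \cite{WP} and by Beukers and Delaygue \cite{BD}. The study of supercongruences near roots of unity is due to Guo and Zudilin \cite{GZ}. The base $q^{N^2}$ and the correction in \eqref{qWP} are of the kind found by Straub \cite{St} for $q$-binomial coefficients. Aidagulov and Alekseyev \cite{AA} reached arbitrarily high powers of $p$ with linear combinations of the binomial coefficients $\binom{lp}{p}$. In our argument the residue theorem takes the place of the Karlsson--Minton formula.

Section 2 establishes two exact identities. Theorems \ref{T1} and \ref{T2} are derived from them in Section 3, and Section 4 is devoted to Theorem \ref{T3}.

\section{An auxiliary result}

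From now on the parameters are $N$-admissible. Write
$$
\Omega=\prod_{i=1}^n\frac{\Pi(\beta_i)}{\Pi(\alpha_i)},\qquad\xi_l=Q^{z_l}+Q^{-z_l}-2.
$$
All three theorems rest on the following statement.

\begin{proposition}\label{P}
There are $H_0\in\K[[h]]$ and $H_1,H_2,\ldots\in h\K[[h]]$ such that
\begin{align}
\sum_{j\ge0}H_j\,\xi_l^j&=\frac{S_l(q)}{\Omega\,t_l^*(Q)}\qquad(l\ge0),\label{P1}\\
\sum_{j\ge0}H_j\,M_j^*(Q)&=NM_0(q).\label{P2}
\end{align}
\end{proposition}

We work in $\K(y)[[h]]$, identifying a rational function with its Laurent series at $y=0$. Put $\theta=y\,d/dy$. The substitution $y\mapsto q^sy$ acts by
$$
f(q^sy)=\sum_{k\ge0}\frac{(sh)^k}{k!}(\theta^kf)(\zeta^sy).
$$
Residues are taken coefficientwise in $h$. As $(\theta^kf)\,dy/y$ is exact for $k\ge1$,
\begin{equation}\label{shift}
\Res_{y=1}f(q^sy)\frac{dy}y=\Res_{y=\zeta^s}f(y)\frac{dy}y.
\end{equation}
Let $\cO$ be the ring of rational functions over $\K$ that are regular at $1$. Elements of $\cO[[h]]$ can be evaluated at $y=e^{zh}$ for any $z\in\Q$. We call $f$ \emph{even} if $f(1/y)=f(y)$ and \emph{odd} if $f(1/y)=-f(y)$. Four lemmas are needed.

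\begin{lemma}\label{LW}
We have $W=\sum_{j\ge0}h^jW_j(y)$, where each $W_j$ is an odd rational function. Its only possible poles are the $N$th roots of unity, of order at most $j+1$, and $0,\infty$, of order less than $N$. Moreover,
$$
W_0(y)=\frac{w(y)P(y)}{1-y^N},\qquad P(y)=\prod_{i=1}^n\prod_{j=a_i+1}^{b_i}(1-\zeta^{a/2-j}y).
$$
\end{lemma}
\begin{proof}
By \eqref{T}, $\log T=\sum_{\nu\ge1}f_\nu(\nu h)y^\nu/\nu$, where
$$
f_\nu(u)=\sum_{i=1}^n\frac{\zeta^{\nu s_i}e^{s_iu}-\zeta^{\nu(1-s_i)}e^{(1-s_i)u}}{1-\zeta^\nu e^u}=\sum_{j\ge0}f_{\nu,j}u^j.
$$
The series $f_\nu$ depends only on $\nu$ modulo $N$, and $f_{-\nu}(-u)=f_\nu(u)$. Hence for $j\ge1$ the coefficient of $h^j$ in $\log T$ is
\begin{equation}\label{Lj}
L_j=\theta^{j-1}R_j,\qquad R_j(y)=\frac1{1-y^N}\sum_{\nu=1}^Nf_{\nu,j}y^\nu,
\end{equation}
and $R_j(1/y)=(-1)^{j-1}(R_j(y)+f_{0,j})$. Since $f_{0,1}=0$, every $L_j$ is even. Its poles are $N$th roots of unity and have order at most $j$.

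Next, $s_i\equiv a/2-a_i$ and $1-s_i\equiv a/2-b_i\pmod N$. So for $N\nmid\nu$,
$$
f_{\nu,0}=-\sum_{i=1}^n\sum_{j=a_i+1}^{b_i}\zeta^{\nu(a/2-j)},
$$
while $f_{\nu,0}=r=N-\sum_i(b_i-a_i)$ for $N\mid\nu$. Therefore
$$
T(y)=\frac{P(y)}{1-y^N}\exp\bigg(\sum_{j\ge1}h^jL_j(y)\bigg).
$$

Since $g<N$, it only remains to see that $W_0$ is odd. By \eqref{star}, the involution $j\mapsto N+a-j$ preserves each range $a_i<j\le b_i$, and it inverts the root $\zeta^{j-a/2}$ of $P$. A fixed point gives the root $\zeta^{N/2}$. This is $1$ for odd $N$. For even $N$ it is $-1$, and it occurs an odd number of times because $\deg P=N-r$ is odd. So the product of the roots is $(-1)^{N-1}$, and $P(1/y)=(-1)^{r+1}y^{r-N}P(y)$. Also $w(1/y)=(-1)^dy^{-r}w(y)$. Thus $W_0(1/y)=(-1)^{r+d}W_0(y)=-W_0(y)$.
\end{proof}

The next lemma does not use admissibility, so it applies to the starred parameters too.

\begin{lemma}\label{L1}
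If $W$ is formed with the base $e^h$ in place of $q$, then it is an odd element of $\Q(y)[[h^2]]$ with constant term $w(y)(1-y)^{-r}$, and
\begin{equation}\label{Mres}
M_j(e^h)=-\frac12\Res_{y=1}(y+y^{-1}-2)^jW(y)\frac{dy}y.
\end{equation}
For $j+g\ge0$ we have $M_j(e^h)=h^{2j+2g}(\mu_{j+g}+O(h))$.
\end{lemma}
\begin{proof}
Repeat the preceding computation with $\zeta=1$. Now every $f_\nu(u)$ equals
$$
r-2\sum_{k\ge1}\frac{u^{2k}}{(2k+1)!}\sum_{i=1}^nB_{2k+1}(s_i).
$$
So $W=w(y)(1-y)^{-r}\exp(\sum_{k\ge1}h^{2k}L_{2k})$, with $L_{2k}$ given by \eqref{Lj} for $N=1$. This is odd, and has poles only at $0,1,\infty$. The form in \eqref{Mres} is therefore invariant under $y\mapsto1/y$. Its residues at $0$ and $\infty$ both equal $M_j(e^h)$, which proves \eqref{Mres}.

For $y=e^u$ we have $w(y)(1-y)^{-r}=-2u^{2g-1}(1+O(u))$ and
$$
L_{2k}=-\frac{\sum_iB_{2k+1}(s_i)}{k(2k+1)}\,u^{-2k}+O(1).
$$
Hence the coefficient of $h^{2k}$ in $(y+y^{-1}-2)^jW$ is $-2u^{2j+2g-2k-1}(\mu_k+O(u))$. Its residue at $u=0$ is $0$ for $k<j+g$, and $-2\mu_k$ for $k=j+g$.
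\end{proof}

\begin{lemma}\label{Ltr}
Put $C(y)=(1+y^N)/(1-y^N)$. For $j=0$ and $j=1$, the sum $\sum_{\omega^N=1}W_j(\omega y)$ is a constant multiple of $C(y)$.
\end{lemma}
\begin{proof}
The sum is a rational function of $X=y^N$. By Lemma \ref{LW} its only possible pole is $X=1$, of order at most $2$. So it is a polynomial of degree at most $2$ in $C$. Both the sum and $C$ are odd, so only the linear term occurs.
\end{proof}

\begin{lemma}\label{Lpi}
For $s=1+j+Nl$ with $0\le j<N$ and $l\in\Z_{(N)}$, put
$$
\Pi(s,x)=\frac{(qx;q)_\infty\,(Q^{s^*}x^N;Q)_\infty}{(q^sx;q)_\infty\,(Qx^N;Q)_\infty}.
$$
Then $\Pi(s,x)$ is a unit of $\cO[[h]]$. For fixed $j$ its coefficients lie in $\cO[l]$, and $\Pi(s,1)=\Pi(s)$.
\end{lemma}
\begin{proof}
Note that $s^*=l+1$. If $l$ is a nonnegative integer, then
\begin{equation}\label{PiE}
\Pi(s,x)=\frac{(qx;q)_{Nl+j}}{(Qx^N;Q)_l}=(q^{Nl+1}x;q)_j\prod_{i=0}^{l-1}E(q^{Ni}x),
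\end{equation}
where
$$
E(x)=\frac{(qx;q)_N}{1-Qx^N}=\prod_{k=1}^{N-1}\frac{1-q^kx}{1-\zeta^kq^Nx}\in1+h\cO[[h]].
$$
The logarithm of the product over $i$ is
\begin{equation}\label{logE}
\sum_{k\ge0}\frac{(Nh)^k}{k!}\bigg(\sum_{i=0}^{l-1}i^k\bigg)(\theta^k\log E)(x)\in h\,\cO[l][[h]].
\end{equation}
Thus the right side of \eqref{PiE} is a unit of $\cO[l][[h]]$, with coefficients regular at $x=0$. On the other hand, the series for $\log\Pi(s,x)$ shows that the coefficient of each $h^kx^\nu$ in $\Pi(s,x)$ is a polynomial in $l$. The two expressions agree for $l=0,1,2,\dots$, and hence for all $l$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Let $T^*$ and $W^*$ be formed with the base $Q$. Let $c$ run over the numbers $j-a/2$ with $j\in\Z$ and $|c|\le N/2$. With the weights indicated by the prime, $\zeta^c$ runs once over the $N$th roots of unity. Define
\begin{equation}\label{H}
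H(y)=\frac1{W^*(y^N)}\psum_cW(q^cy)\in\K(y)[[h]].
\end{equation}

We first show that $H\in\cO[[h]]$ and compute its values. For $k\in\Z$ put
$$
t_k(q;x)=\frac{W(q^{k+\alpha/2}x)}{T(q^{\alpha/2}x)}=w(q^{k+\alpha/2}x)\prod_{i=1}^n\frac{(q^{\alpha_i}x;q)_k}{(q^{\beta_i}x;q)_k},
$$
where $(x;q)_k=1/(xq^k;q)_{-k}$ for $k<0$. By Lemma \ref{Lpi},
$$
G(x):=\frac{T(q^{\alpha/2}x)}{T^*(Q^{\alpha^*/2}x^N)}=\prod_{i=1}^n\frac{\Pi(\alpha_i,x)}{\Pi(\beta_i,x)}
$$
is a unit of $\cO[[h]]$, and $G(1)=1/\Omega$. For $c=j-a/2$ we have $c+Nz_l=Nl+j+\alpha/2$. So the substitution $y=q^{Nz_l}x=e^{Nz_lh}x$ gives
\begin{equation}\label{term}
\frac{W(q^cy)}{W^*(y^N)}=G(x)\,\frac{t_{Nl+j}(q;x)}{t_l^*(Q;x^N)}.
\end{equation}

Take $l=0$. By \eqref{adm} and \eqref{star} we have $a_i-N<j\le b_i$ for every $i$. Hence no factor in the denominator of $t_j(q;x)$ vanishes at $h=0$, $x=1$, and neither does $t_0^*(Q;x^N)=1+Q^{\alpha^*/2}x^N$. It follows that \eqref{term} lies in $\cO[[h]]$.

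For general $l\ge0$, clear the denominators in \eqref{term} and put $x=1$. The denominators remain nonzero in $\K[[h]]$, since $\alpha_i,\alpha_i^*\notin\Z$ and $\beta_i,\beta_i^*\notin\{0,-1,\dots\}$. Also $t_k(q;1)=0$ for $k<0$, since $\beta_1=1$. Summing over $j$, we get
\begin{equation}\label{val}
H(q^{Nz_l})=\frac{S_l(q)}{\Omega\,t_l^*(Q)}.
\end{equation}

Now $W$ and $W^*$ are odd, and the range of $c$ is symmetric about $0$. So $H$ is even. Put $\xi=y^N+y^{-N}-2$. For $y=e^u$ this is an even power series in $u$ starting with $N^2u^2$. We can therefore expand
$$
H=\sum_{j\ge0}H_j\xi^j,\qquad H_j\in\K[[h]],
$$
and \eqref{val} becomes \eqref{P1}. Since $W^*(y^N)\equiv C(y)\pmod{h^2}$, Lemma \ref{Ltr} shows that $H$ is constant modulo $h$. Thus $h\mid H_j$ for $j\ge1$.

Finally, $W\,dy/y$ has residue $M_0(q)$ at $0$, and by oddness also at $\infty$. By \eqref{shift} and the residue theorem,
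$$
\Res_{y=1}H(y)W^*(y^N)\frac{dy}y=\sum_{\omega^N=1}\Res_{y=\omega}W(y)\frac{dy}y=-2M_0(q).
$$
By \eqref{Mres} and the change of variable $X=y^N$, the residue of $\xi^jW^*(y^N)\,dy/y$ at $y=1$ is $-2M_j^*(Q)/N$. Each power of $h$ receives contributions from finitely many $j$ only, and \eqref{P2} follows.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

We start with the $q$-congruences and then specialize $q$ to $1$.

\begin{proof}[Proof of Theorem \ref{T2}]
Since $Q=e^{N^2h}$, Lemma \ref{L1} gives
\begin{equation}\label{orders}
M_j^*(Q)=(N^2h)^{2j}(\mu_j^*+O(h)),\qquad\xi_l=(N^2h)^2(z_l^2+O(h)).
\end{equation}
So the left sides of \eqref{P1} and \eqref{P2} are both $H_0$ modulo $h^3$. As $\Omega$ and $t_l^*(Q)=2u_l^*+O(h)$ are units, this proves \eqref{q3}.

Divide the $j$th equation of \eqref{Lam}, with base $Q$, by $(N^2h)^{2j}$. The resulting system reduces to \eqref{lam} modulo $h$, so $\Lambda_l(Q)=\lambda_l+O(h)$. By Proposition \ref{P} and \eqref{Lam},
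\begin{equation}\label{error}
\sum_{l=0}^{J-1}\frac{\Lambda_l(Q)}{t_l^*(Q)}S_l(q)-\gamma(q)=\Omega\sum_{j\ge J}H_j\bigg(\sum_{l=0}^{J-1}\Lambda_l(Q)\xi_l^j-M_j^*(Q)\bigg).
\end{equation}
The $j$th term on the right is divisible by $h^{2j+1}$. This proves \eqref{qJ}.

Now let $\alpha_i=1-1/n$, $d=0$ and $N=nm+1$, so that $a=N-1-m$. For $a<j<N$, the product $(q^\alpha;q)_{Nl+j}$ has order $l+1$ in $h$, and $(q;q)_{Nl+j}$ has order $l$. Hence $h^n\mid t_{Nl+j}(q)$, and summing \eqref{q3} over $l<L$ gives
$$
F_{LN}(q)\equiv N\,\Pi(\alpha)^{-n}F_L(Q)\pmod{h^3}.
$$
Using the symmetry $k\mapsto N-k$ and $\sum_{k=1}^{N-1}\zeta^k/(1-\zeta^k)^2=-(N^2-1)/12$, we find
$$
(\theta\log E)(1)\equiv h\sum_{k=1}^{N-1}\frac{(N-k)\zeta^k}{(1-\zeta^k)^2}=-\frac{N(N^2-1)}{24}\,h\pmod{h^2}.
$$
We have $\alpha=1+m+Nl$ with $l=-1/n$. So \eqref{PiE} and \eqref{logE} give
$$
\Pi(\alpha)\equiv(q^{1-N/n};q)_m\,E(1)^{-1/n}\bigg(1-\binom{-1/n}2\frac{N^2-1}{24}(Nh)^2\bigg)\pmod{h^3}.
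$$
Raise this to the power $-n$. Since $n\binom{-1/n}2=\frac{n+1}{2n}$ and $(Nh)^2\equiv(1-q^N)^2\pmod{h^3}$, we obtain \eqref{qWP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $N=p$ and $\kappa=2J+1\le p-1$. Put $\cR=\Z_p[[q-1]]$ and
$$
\cA=\cR/(\Phi_p^\kappa)=\Z_p[q]/(\Phi_p^\kappa).
$$
The substitution $q=\zeta e^h$ identifies $\Q_p[q]/(\Phi_p^\kappa)$ with $\Q_p(\zeta)[h]/(h^\kappa)$, and $\cA$ with a compact subring of it. Doing the same for all exponents gives a homomorphism $\cR\to\Q_p(\zeta)[[h]]$. By continuity in $s$, it sends the binomial series $q^s\in\cR$ to $\zeta^se^{sh}$, so our two meanings of $q^s$ agree. Since $\Phi_p(1)=p$, setting $q=1$ defines a continuous homomorphism $\epsilon:\cA\to\Z/p^\kappa\Z$. We divide \eqref{qJ} by $(1-q)^d$, check that each ingredient lies in $\cA$, and apply $\epsilon$.

\emph{The terms.} The series $[s]_q=(1-q^s)/(1-q)\in\cR$ has constant term $s$, so it is a unit when $p\nmid s$. By hypothesis, $t_l^*(Q)$ is therefore a unit of $\cR$ for $l<J$, with constant term $2u_l^*$. Suppose that $k\le(J-1)p+\min b_i$, which covers the first $J$ blocks. The non-unit factors in the denominator of $\prod_i\prod_{j<k}[\alpha_i+j]_q/[\beta_i+j]_q$ have the form
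$$
[\beta_i+b_i+pl]_q=[p]_q\,[\beta_i^*+l]_{q^p},\qquad0\le l\le J-2.
$$
The second factor is a unit. The first is cancelled by $[\alpha_i+a_i+pl]_q$, which occurs in the numerator because $a_i<b_i$. So $t_k(q)/(1-q)^d\in\cR$, with constant term $2u_k$.

If $k=pl+j$ with $\max a_i<j\le\min b_i$, then one factor $[p]_q$ is left over for each $i$, and $p^n\mid u_k$. This justifies the change of truncation in the theorem.

\emph{The coefficients.} The quotient $(q^s;q)_k/(q;q)_k$ lies in $\cR$ for $s\in\Z_p$. Indeed, its Taylor coefficients at $q=1$ are polynomials in $s$ that take integer values at positive integers. By \eqref{T}, $M_j$ and $M_j^*$ lie in $\cR$. By Lemma \ref{L1}, so do $M_0/(1-q)^{2g}$ and $M_j^*/(1-q)^{2j}$, with constant terms $\mu_g$ and $\mu_j^*$. (For $g<0$ both $M_0$ and $\mu_g$ vanish.) After division of its $j$th equation by $(1-q)^{2j}$, the system \eqref{Lam} is defined over $\cR$ and reduces to \eqref{lam} at $q=1$. The determinant of \eqref{lam} is
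$$
\prod_{0\le l'<l<J}(l-l')(l+l'+\alpha^*),
$$
a $p$-adic unit by hypothesis. Hence $\Lambda_l(Q)\in\cR$, with constant term $\lambda_l$.

\emph{The gamma factor.} We claim that $p(1-q)^{1-r}\Omega\in\cA$, and that
\begin{equation}\label{gam}
\epsilon\big(p(1-q)^{1-r}\Omega\big)=(-1)^r\prod_{i=1}^n\frac{\Gamma_p(\beta_i)}{\Gamma_p(\alpha_i)}.
\end{equation}
Since $\kappa\le p-1$, in $\cA$ we have
$$
\frac{1-Q^k}{1-q^{pk}}=\sum_{\nu=1}^{p-1}\binom p\nu(q^{pk}-1)^{\nu-1}=p\,e_k,
$$
where $e_k$ is a unit with $\epsilon(e_k)=1$. So for a positive integer $s$,
$$
p^{s^*-1}(1-q)^{s^*-s}\,\Pi(s)=\prod_{0<j<s,\ p\nmid j}[j]_q\prod_{k=1}^{s^*-1}e_k^{-1}
$$
is a unit of $\cA$ whose image is $(-1)^s\Gamma_p(s)$. This proves the claim when the $\alpha_i,\beta_i$ are replaced by any positive integers that have the same residues modulo $p$ and satisfy $\sum(\beta_i-\alpha_i)=r$, because then $\sum(\beta_i^*-\alpha_i^*)=1$. Such tuples approximate the given one $p$-adically. By Lemma \ref{Lpi}, $\Pi(s)^{\pm1}$ modulo $h^\kappa$ depends continuously on $s$. As $\cA$ is closed, the claim follows.

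We have
$$
\frac{\gamma(q)}{(1-q)^d}=\frac{M_0(q)}{(1-q)^{2g}}\cdot p(1-q)^{1-r}\Omega.
$$
So, by \eqref{qJ}, the left side of \eqref{padic} is congruent modulo $p^\kappa$ to $\mu_g$ times the right side of \eqref{gam}. The reflection formula $\Gamma_p(x)\Gamma_p(1-x)=(-1)^{\langle-x\rangle_p-1}$ and \eqref{adm} give
$$
\prod_{i=1}^n\frac{\Gamma_p(\beta_i)}{\Gamma_p(\alpha_i)}=(-1)^{p-r}\prod_{i=1}^n\frac{\Gamma_p(1-\alpha_i)}{\Gamma_p(1-\beta_i)},
$$
and \eqref{padic} follows.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We shall express the leading coefficient of \eqref{error} through an integral whose real part is positive. Now $d=g=0$, so $M_0=1$ and $W_0=(1+y)P(y)/(1-y^N)$. Put $m_i=b_i-a_i$. By \eqref{adm} and \eqref{star}, these positive integers have the same parity, their sum is $N-1$, and the largest is $m_1=N-1-a$.

Let $\sigma=(-1)^a$, so that $\zeta^c=\sigma e^{2\pi\ii c/N}$ for $c\in a/2+\Z$. Put $v=-\sigma y$, and call $\phi=\frac N{2\pi}\arg v$, taken modulo $N$, the \emph{angle} of $y$. The $N$th roots of unity are the points of the unit circle with angles in $(m_1-1)/2+\Z$. The roots of $P$ fall into $n$ groups, and the $i$th group has the angles
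$$
-\frac{m_i-1}2,\ -\frac{m_i-3}2,\ \dots,\ \frac{m_i-1}2.
$$
Let $\phi_0=0$ if $m_1$ is even and $\phi_0=1/2$ if $m_1$ is odd. On the ray $\ell$ given by $\phi=\phi_0$ we have $y^N<0$. Hence $x=C(y)$ maps the sector $|\phi-\phi_0|<1/4$ conformally onto the unit disc, and maps $\ell$ onto $(-1,1)$. Define $f$ on the disc by $f(C(y))=W_0(y)$.

\begin{lemma}\label{LI}
For every $J\ge1$, the integral
$$
I_J=\int_{-1}^1(x-f(x))\,x\,(1-x^2)^{J-1}\,dx
$$
has positive real part.
\end{lemma}
\begin{proof}
Suppose first that $|W_0|\le1$ on the sector. Only $f_-(x)=(f(x)-f(-x))/2$ contributes to $I_J$, and $|f_-(x)|\le|x|$ by Schwarz's lemma. So $\operatorname{Re}I_J\ge0$, and equality forces $f_-(x)=x$. In that case $f'(0)=1$, whence $f(x)=x$ by the Schwarz--Pick lemma. This would mean $(1+y)P(y)=1+y^N$, which is false at any root of $P$. We now verify the bound on $W_0$, apart from two small cases that are treated directly.

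\emph{Case 1: $m_1\ge2$.} By the maximum principle it suffices to consider the boundary rays, on which $\phi=\pm1/4$ or $\phi=3/4$. The angular distances from such a ray to the $N$th roots of unity are $(2k-1)/4$ for $1\le k\le N$. Call $k$ the rank of the root. We claim that for each $k\le N-1$, at least $k$ roots of $P$, counted with multiplicity, have rank at most $k$.

For $\phi=\pm1/4$ the $i$th group has the ranks $1,\dots,m_i$, and the claim is clear. For $\phi=3/4$ the $m_i$ are odd, and the $i$th group has the ranks $1,\dots,m_i-1$ and $m_i+1$. If $k<m_1$, the first group supplies $k$ roots. If $k=m_1$, it supplies $k-1$, and the second group supplies its root of angle $0$, which has rank $2$. If $k>m_1$, all $N-1$ roots qualify. This proves the claim.

The point $-1$ has angle $0$ or $N/2$, so its distance from the ray is at most $(2N-1)/4$. Thus the $N$ roots of $(1+y)P(y)$ can be matched with the $N$th roots of unity so that each is at least as close to the ray as its partner. Consequently $|(1+y)P(y)|\le|1-y^N|$ on the ray.

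\emph{Case 2: $m_1=1$ and $N\ge6$.} Here $\sigma=(-1)^N$ and $(1+y)P(y)=(1-\sigma v)(1-v)^{N-1}$. As $|W_0(1/\bar y)|=|W_0(y)|$, we may assume that $t=|v|\le1$. In the sector we have $|1-y^N|\ge1$ and $|\arg v|\le3\pi/(2N)\le\pi/4$, so $|1-v|\le1$. This suffices for even $N$. For odd $N\ge7$ we have $2\cos(\arg v)\ge3/2$, and so
$$
|1+v|\,|1-v|^2\le(1+t)\big(1-\tfrac32t+t^2\big)\le1.
$$

\emph{Case 3: $m_1=1$ and $N=n+1\in\{4,5\}$.} On $\ell$ we have $v=te^{\pi\ii/N}$ and $x=(1-t^N)/(1+t^N)$. For $N=4$ and $N=5$ respectively, $(1+t^N)\operatorname{Re}(x-f(x))$ equals
$$
2\sqrt2\,t(1-t^2)\qquad\text{and}\qquad t(1-t)\Big(3(1+t+t^2)\cos\frac\pi5-2t\cos\frac{2\pi}5\Big).
$$
Both have the sign of $x$, so again $\operatorname{Re}I_J>0$.
\end{proof}

\begin{lemma}\label{LH}
For every $J\ge1$, the coefficient of $h$ in the series $H_J$ constructed in Section 2 is not real.
\end{lemma}
\begin{proof}
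Put $D=W_0-C$. By Lemma \ref{Ltr} and $W_0(0)=1$, we have $\sum_{\omega^N=1}D(\omega y)=0$. With $c$ as in \eqref{H}, let
$$
V(y)=\psum_cc\,W_0(\zeta^cy)=\psum_cc\,D(\zeta^cy).
$$
This function is even and has at most a simple pole at $y=1$. So it is regular there, and $V=\sum_{j\ge0}V_j\xi^j$. By \eqref{H} and Lemma \ref{Ltr}, the coefficient of $h$ in $H$ is a constant plus $(\theta V)/C$. Since $\theta\xi=-NC\xi$, we get
$$
H_J\equiv-NJV_J\,h\pmod{h^2}.
$$

Let $\eta=D\,\xi^{-J-1}d\xi$. As $\xi$ has a double zero at $y=1$,
$$
2V_J=\Res_{y=1}V\xi^{-J-1}d\xi=\psum_cc\Res_{y=\zeta^c}\eta.
$$
If the endpoints $c=\pm N/2$ occur, their residues vanish, because $y\mapsto1/y$ fixes $\zeta^{N/2}$ and changes the sign of $\eta$.

Cut the plane along $\ell$, and take the branch of $\log(\sigma y)$ that equals $2\pi\ii c/N$ at $y=\zeta^c$ for $-N/2<c\le N/2$. Then
$$
\Res_{y=\zeta^c}\log(\sigma y)\,\eta=\frac{2\pi\ii c}N\Res_{y=\zeta^c}\eta+\Res_{y=1}\,(\log y)\,D(\zeta^cy)\,\xi^{-J-1}d\xi.
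$$
The last terms add up to zero. The form $\eta$ has no poles other than the $\zeta^c$, including at $0$ and $\infty$. Integration over a keyhole contour therefore gives
$$
\frac{4\pi\ii}N\,V_J=-\int_\ell\eta=-2(-4)^{-J}I_J.
$$
Here $\ell$ runs from $0$ to $\infty$, and we have substituted $x=C(y)$, so that $\xi=4/(x^2-1)$. By Lemma \ref{LI}, $V_J$ is not real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The numbers $\beta_i^*-\alpha_i^*$ are positive and have sum $1$. So $\alpha_i^*-\alpha^*/2=(1-\beta_i^*+\alpha_i^*)/2$ lies in $(0,1/2)$. On this interval $(-1)^{j+1}B_{2j+1}>0$, and hence $(-1)^j\mu_j^*>0$ for all $j$. Write $\prod_{l<J}(X-z_l^2)=\sum_{j=0}^Jc_jX^j$, so that $(-1)^{J-j}c_j>0$. By \eqref{lam},
$$
\delta:=\mu_J^*-\sum_{l=0}^{J-1}\lambda_lz_l^{2J}=\sum_{j=0}^Jc_j\mu_j^*,
$$
which is a nonzero rational number. By \eqref{orders} and \eqref{error}, the left side of \eqref{qJ} divided by the unit $\gamma(q)=N\Omega$ is congruent to
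$$
1-\delta N^{4J-1}h^{2J}H_J\pmod{h^{2J+2}}.
$$
By Lemma \ref{LH}, the coefficient of $h^{2J+1}$ here is not real. Every element of $\Q[q^N]$ lies in $\Q[[h]]$, so the first assertion follows. The second holds because, by \eqref{P1} and Lemma \ref{LH},
$$
\frac{S_1(q)}{t_1^*(Q)}-\frac{S_0(q)}{t_0^*(Q)}\equiv\Omega H_1(\xi_1-\xi_0)\not\equiv0\pmod{h^4}.
$$
\end{proof}

\end{document}
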